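\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\P{\mathrm{P}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\Sq{\mathrm{Sq}}
\def\cE{\mathcal{E}}
\def\cA{\mathcal{A}}
\DeclareMathOperator{\Sym}{Sym}

\title{The integral cohomology of unordered configurations of any number of points in real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for all $m$ and $k$, the integral cohomology ring of the space of $k$ unordered distinct points in the real projective space $\P^m$, in terms of the cohomology of the hyperoctahedral groups. The ring is a quotient of a square-zero extension of $H^*(\Z_2\wr\Sigma_k)$, and we give a complete set of relations. We also list the cyclic summands of every cohomology group. The case $k=2$ is due to Dom\'{\i}nguez, Gonz\'alez and Landweber. As applications, the torsion has exponent exactly $2\,\mathrm{lcm}(1,\dots,k)$ for $m\geq3$, and the one product left open for $k=2$ is evaluated.
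\end{abstract}

\section{Outline of the paper}

Let $F(\P^m,k)$ be the space of ordered $k$-tuples of distinct points of $\P^m$, and let $B(\P^m,k)=F(\P^m,k)/\Sigma_k$. Dom\'{\i}nguez, Gonz\'alez and Landweber~\cite{DGL} described the integral cohomology ring of $B(\P^m,2)$ by means of the cohomology of the dihedral group $D_8$ and one class of infinite order. We extend their theorem to every $k$. The ring is given in Theorem~\ref{ring} and the groups in Theorem~\ref{groups}.

Section~\ref{apps} contains the applications. Theorem~\ref{groups} is proved in Section~\ref{secgroups}, and Theorem~\ref{ring} in Section~\ref{secring}.

\section{Cohomology rings}

Cohomology is integral unless coefficients are shown. We write $\Z_q$ for the cyclic group of order $q$, $\langle i\rangle$ for $(\Z_2)^i$, and $\partial_q$ for the Bockstein from mod~$q$ to integral cohomology. Fix $m\geq1$ and put
$$(h,\nu)=(m+1,1)\ \text{ if $m$ is odd},\qquad (h,\nu)=(m,2)\ \text{ if $m$ is even}.$$
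The space $B(\P^m,\nu)$ has the homotopy type of a closed orientable manifold of odd dimension $\nu(m-1)+1$, namely $\P^m$ or the quotient $V_{m+1,2}/D_8$ of a Stiefel manifold (see~\cite{DGL}). Let $e$ generate its top cohomology group.

Let $G_k=\Z_2\wr\Sigma_k$, so that $G_0$ is trivial, $G_1=\Z_2$ and $G_2=D_8$. Write $1_k$ for the unit of $H^*(G_k)$, and set $H^*(G_k)=0$ for $k<0$. There is an evident map
$$\beta\colon B(\P^m,k)\to(\P^\infty)^k\times_{\Sigma_k}E\Sigma_k=BG_k .$$
The cross product followed by the transfer from $G_i\times G_j$ to $G_{i+j}$ is the \emph{transfer product} $\odot$. The corresponding covering space of $B(\P^m,i+j)$ is open in $B(\P^m,i)\times B(\P^m,j)$. So $\odot$ is also defined for configuration spaces, and $\beta^*$ preserves it.

Let $\varepsilon$ be a symbol of the same degree as $e$. Define a graded-commutative ring $A_k=H^*(G_k)\oplus\varepsilon H^*(G_{k-\nu})$, containing $H^*(G_k)$ as a subring, by
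\begin{equation}\label{products}
(\varepsilon b)\,a=\varepsilon\,(b\cdot a|_{G_{k-\nu}}),\qquad(\varepsilon b)(\varepsilon b')=0 .
\end{equation}

All relations will come from configurations of one point or of a prime number of points. Recall that $H^*(G_1;\F_2)=\F_2[z_1]$ and
$$H^*(D_8;\F_2)=\F_2[u_1,v_1,w_2]/(u_1^2+u_1v_1),$$
where $u_1$ comes from $\Sigma_2$, and $v_1,w_2$ are the Stiefel--Whitney classes of the standard plane representation $\xi$ of $D_8$. Put $\bar w_n=\sum_i\binom{n-i}{i}v_1^{n-2i}w_2^i$. Let $\lambda$ be the standard plane representation of $\Sigma_3$, regarded as a representation of $G_3$.

\begin{definition}\label{basic}
The \emph{null} classes are:
\begin{itemize}
\item[(a)] the classes $z_1^i\in H^i(G_1;\F_2)$ with $i>m$;
\item[(b)] the homogeneous elements of the ideal $(\bar w_m,\bar w_{m+1})$ of $H^*(G_2;\F_2)$;
\item[(c)] for each odd prime $p$, the elements of $H^i(G_p;\F_p)=H^i(\Sigma_p;\F_p)$ with $i\geq(p-1)h-1$ and $i\neq2m-1$.
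\end{itemize}
The \emph{exceptional} classes are:
\begin{itemize}
\item[(d)] for odd $m$, the class $z_1^m\in H^m(G_1;\F_2)$;
\item[(e)] for even $m$, the classes $r\in H^{2m-1}(G_2;\Z_4)$ with $\partial_4r=c_2(\xi\otimes\C)^{m/2}$, and the class $r\in H^{2m-1}(G_3;\F_3)\cong\F_3$ with $\partial_3r=c_2(\lambda\otimes\C)^{m/2}$.
\end{itemize}
\end{definition}

For a complex $Y$ of finitely generated free groups, let $E^j(Y)=\mathrm{Hom}_{\Sigma_j}(L,Y^{\otimes j})$, where $L$ is a free $\Sigma_j$-resolution of $\Z$. If $Y$ models the cochains of a space $X$ of finite type, then $E^j(Y)$ models those of $X^j\times_{\Sigma_j}E\Sigma_j$. In particular $E^j(C^*(G_n))\simeq C^*(G_n\wr\Sigma_j)$.

\begin{definition}\label{norms}
A class $r\in H^d(G_n;\Z_q)$ is the same as a homotopy class of maps $M_r\to C^*(G_n)$, where $M_r$ is the \emph{Moore complex} $\Z\xrightarrow{q}\Z$ in cohomological degrees $d$ and $d+1$. For $j\geq1$, let $N_j(r)\subseteq\bigoplus_kH^*(G_k)$ be the sum, over $l\geq0$, of the images of
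$$H^*\big(E^j(M_r)\otimes C^*(G_l)\big)\to H^*\big((G_n\wr\Sigma_j)\times G_l\big)\xrightarrow{\ \mathrm{tr}\ }H^*(G_{nj+l}).$$
For instance, $N_1(r)$ consists of the classes $\partial_q(r\odot b)$, where $b$ is any mod~$q$ class.
\end{definition}

\begin{theorem}\label{ring}
For a suitable sign of $e$ and for every $k$, the map
$$\Theta\colon A_k\to H^*(B(\P^m,k)),\qquad\Theta(a+\varepsilon b)=\beta^*a+e\odot\beta^*b,$$
is an additively split epimorphism of rings. Its kernel is additively generated by those of the following elements that lie in $A_k$:
\begin{itemize}
\item[\rm(R1)] the elements of $N_j(r)$, for $r$ null and $j\geq1$, or $r$ exceptional and $j\geq2$;
\item[\rm(R2)] the elements of $\varepsilon N_j(r)$, for $r$ null or exceptional and $j\geq1$;
\item[\rm(R3)] the elements $\partial_q(r\odot b)+\varepsilon\,\partial_q(1_{n-\nu}\odot b)$, for $r\in H^*(G_n;\Z_q)$ exceptional and $b\in H^*(G_{k-n};\Z_q)$.
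\end{itemize}
\end{theorem}

For $k=2$ and $m$ even, $A_2=H^*(D_8)\oplus\Z\varepsilon$. For $k=2$ and $m$ odd, (R3) eliminates $\varepsilon H^{>0}(G_1)$. In both cases one class remains besides $H^*(D_8)$, as in~\cite[Theorem~2.6]{DGL}.

The groups can be written down with no reference to $G_k$. They are indexed by the following sequences.

\begin{definition}\label{sequences}
A \emph{cell} is a pair $(w,d)$ of the form $(1,d)$ with $0\leq d\leq h-2$ or, only when $m$ is even, of the form $(2,d)$ with $m-1\leq d\leq 2m-2$.

An element of $\mathcal I_2$ is a cell $(w,d)$ together with a sequence $(i_1,\dots,i_l,i_{l+1})$ in which $i_{l+1}=d$ and $i_1>0$, and such that either $l=0$ and $d$ is even, or
$$l\geq1,\qquad i_1\equiv i_2\bmod2,\qquad i_1\leq\dots\leq i_l\leq wh-d-2.$$
It has \emph{weight} $2^lw$ and \emph{degree} $\sum_{b=1}^{l+1}2^{b-1}i_b$.

For an odd prime $p$, an element of $\mathcal I_p$ is a sequence $0<i_1\leq\dots\leq i_l\leq h-2$ with $l\geq1$ and $i_l$ even. It has weight $p^l$ and degree $\sum_{b=1}^lp^{b-1}((p-1)i_b-\eta_b)$. Here $\eta_1=0$, and for $b>1$, $\eta_b\in\{0,1\}$ is the parity of $i_b-i_{b-1}$.
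\end{definition}

For $I\in\mathcal I_p$ of weight $n$ and degree $D$, let $K(I)$ be the bigraded group consisting of $\Z$ in weight and degree zero and, for each $j\geq1$, of one cyclic group of weight $jn$:
$$\Z_{pj}\text{ in degree }jD\text{ if $D$ is even},\qquad\Z_p\text{ in degree }j(D-1)+1\text{ if $D$ is odd}.$$
Let $T_m$ consist of $\Z$ in weight and degree zero, of $\Z$ in weight $\nu$ and degree $\nu(m-1)+1$ and, when $m$ is even, of $\Z_2$ in weight $1$ and degree $m$.

\begin{theorem}\label{groups}
After localization at a prime $p$, $H^*(B(\P^m,k))$ is the cohomology of the part of weight at most $k$ of the derived tensor product
$$T_m\otimes\bigotimes_{I\in\mathcal I_p}K(I).$$
\end{theorem}

The factors have zero differential. The derived product of $\Z_{p^a}$ in degree $i$ with $\Z_{p^b}$ in degree $j$ is a copy of $\Z_{p^{\min(a,b)}}$ in each of the degrees $i+j-1$ and $i+j$. So the theorem lists all cyclic summands.

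\begin{example}
For $m=3$, the elements of $\mathcal I_2$ of weight at most $3$ have (weight, degree) equal to $(1,2)$, $(2,2)$ and $(2,3)$, while $\mathcal I_3$ contributes $(3,4)$. The groups $H^i(B(\P^3,3))$, $0\leq i\leq7$, are therefore
$$\Z,\quad0,\quad\langle2\rangle,\quad\Z\oplus\langle2\rangle,\quad\Z_{12}\oplus\langle2\rangle,\quad\langle3\rangle,\quad\langle2\rangle,\quad\Z_4 .$$
\end{example}

For $k=2$, the mod~2 ring is due to Handel~\cite{Handel}, the integral groups to Gonz\'alez and Landweber~\cite{GL}, and the integral ring to~\cite{DGL}. For general $k$, B\"odigheimer, Cohen and Taylor~\cite{BCT} give the Betti numbers over $\F_2$, and over any field if $m$ is odd. Napolitano~\cite{Nap} computes the first integral groups for surfaces of low genus. Gonz\'alez, Guzm\'an-S\'aenz and Xicot\'encatl~\cite{GGX} compute the ring of $F(\P^m,k)$ with $2$ inverted.

Our proofs start from the duality between configuration spaces and truncated symmetric products~\cite{BCM}. We use it in a form with twisted coefficients of Randal-Williams' presentation~\cite[Theorem~1.1]{RW}. The use of transfer products and divided powers follows the work with field coefficients in~\cite{GSS,Guerra,GuSS}. The new steps are the integral splittings in Lemmas~\ref{evensplit}, \ref{steptwo} and~\ref{stepodd}, and the determination of the relations from them.

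As in~\cite{DGL}, group cohomology is taken as input for the ring structure: we do not give a polynomial presentation of $H^*(G_k)$ itself. We also do not treat the ordered spaces $F(\P^m,k)$, which~\cite{DGL} covers for $k=2$.

\section{Applications}\label{apps}

A conjecture of F.~Cohen, proved in~\cite{GL}, asserts that $H^*(B(\P^m,2))$ has $4$-torsion but no $8$-torsion for $m\geq3$. Here is the statement for all $k$.

\begin{corollary}
For $m\geq3$ and $k\geq1$, the torsion subgroup of $H^*(B(\P^m,k))$ has exponent $2\,\mathrm{lcm}(1,\dots,k)$.
\end{corollary}

\begin{proof}
Elements of $\mathcal I_2$ have weight at least $1$, and elements of $\mathcal I_p$, for odd $p$, have weight at least $p$. So Theorem~\ref{groups} bounds the $p$-primary exponent by $2^{1+\lfloor\log_2k\rfloor}$ and $p^{\lfloor\log_pk\rfloor}$, respectively. The bounds are attained in $K(I)$, where $I$ is the cell $(1,2)$ with $l=0$ if $p=2$, and the one-term sequence $(2)$ if $p$ is odd.
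\end{proof}

For $k=2$, the map $\beta^*$ is injective in degrees at most $m$ and hits all of the torsion~\cite[Corollary~2.9]{DGL}. Only the first property persists.

\begin{corollary}
For all $k$, $\Theta$ is an isomorphism in degrees at most $m$. If $m\geq3$ is odd and $k\geq3$, some torsion class in $H^{m+4}(B(\P^m,k))$ is not in the image of $\beta^*$.
\end{corollary}

\begin{proof}
The classes in Definition~\ref{basic} have degree at least $m$, so all relations have degree greater than $m$. For the second assertion, let $b\in H^4(G_{k-1})$ be the second Chern class of the standard representation $\C^{k-1}$. It restricts to a generator of $H^4(\Z_4)$, where $\Z_4\subset G_2$, so $2b\neq0$. Suppose that the torsion class $\Theta(\varepsilon b)$ lies in the image of $\beta^*$. By (R2) and (R3), $b$ is then a sum of elements of the $N_j(r)$ and of the image of $\partial_2$. In degree $4$ only $j=1$ and $q=2$ can occur, so $2b=0$, a contradiction.
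\end{proof}

The presentation in~\cite[Theorem~2.6]{DGL} leaves one product undecided. In the notation of that paper, $c_3e_5=\eta\,d_4^2$ in $H^8(B(\P^5,2))$ with $\eta\in\{0,2\}$, and $\eta=2$ is expected.

\begin{corollary}
In $H^*(B(\P^5,2))$ one has $c_3e_5=2d_4^2$.
\end{corollary}

\begin{proof}
We use the following facts from~\cite[Sections~2 and~6]{DGL}. The classes $a_2,b_2,c_3\in H^*(D_8)$ have order $2$ and reduce mod~$2$ to $v_1^2$, $u_1v_1$ and $v_1w_2$. The class $e_5$ reduces to $u_1v_1^4+u_1w_2^2$. In $H^*(B(\P^5,2))$ one has $c_3^2=a_2d_4$, $a_2^2d_4=0$ and $a_2b_2d_4=2d_4^2$.

On $G_1\times G_1$, the class $x=z_1\times1$ satisfies $x^2=v_1x+w_2$, and hence $x^5=\bar w_4x+w_2\bar w_3$. The mod~$2$ transfers of $1$ and $x$ are $0$ and $u_1+v_1$. Thus $e\odot1_1$ reduces to $(u_1+v_1)(v_1^4+v_1^2w_2+w_2^2)$. Since $\bar w_5=v_1^5+v_1w_2^2$ vanishes on $B(\P^5,2)$,
$$e_5\equiv e\odot1_1+(a_2+b_2)c_3\pmod 2.$$
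Now $(e\odot1_1)c_3=0$ by~(\ref{products}), because $H^3(G_1)=0$. Therefore $c_3e_5=(a_2+b_2)a_2d_4=2d_4^2$.
\end{proof}

\section{The cohomology groups $H^*(B(\P^m,k))$}\label{secgroups}

\noindent{\bf Conventions.} We work in the derived category of abelian groups. From now on complexes are graded homologically, with $d$-cochains in degree $-d$, and $Y[n]$ is $Y$ shifted up by $n$. We often use the following fact about a mod~$q$ Moore complex $M$ whose upper generator has degree $i$:
\begin{equation}\label{moore}
\text{maps $M\to Y$ correspond bijectively to elements of $H_i(Y;\Z_q)$.}
\end{equation}

Bounded nonnegative complexes of finitely generated free groups are identified with simplicial abelian groups. The symmetric, exterior and divided power algebras $\Sym$, $\Lambda$ and $\Gamma$ are applied in each simplicial degree. They preserve equivalences and turn sums into tensor products. Superscripts denote the weight. Through the shuffle product, a simplicial commutative ring is a differential graded algebra in which elements of odd degree square to zero.

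Since $\Gamma^kU=(U^{\otimes k})^{\Sigma_k}$, symmetrization and antisymmetrization give natural maps
\begin{equation}\label{toE}
\Sym^kU\to\Gamma^kU\to E^k(U),\qquad\Lambda^kU\to E^k(U[-1])[k].
\end{equation}
Note that $E^k(Y[2])=E^k(Y)[2k]$, whereas an odd shift introduces the sign representation. The inclusion of invariants in homotopy invariants commutes with transfers. Hence the maps~(\ref{toE}) take products to transfer products. For the same reason, if a map $K\to\Gamma^nU$ is extended by divided powers to $\Gamma K\to\Gamma U$, then $\Gamma^jK\to\Gamma^{nj}U\to E^{nj}(U)$ equals the composite
\begin{equation}\label{divided}
\Gamma^jK\to E^j(K)\to E^j(E^n(U))\xrightarrow{\ \mathrm{tr}\ }E^{nj}(U).
\end{equation}

\begin{lemma}\label{decalage}
There are equivalences $\Sym^k(U[1])\simeq(\Lambda^kU)[k]$ and $\Sym^k(U[2])\simeq(\Gamma^kU)[2k]$ that commute with the maps~\emph{(\ref{toE})}.
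\end{lemma}

\begin{proof}
First let $U$ be a free group in degree zero, and let $a=1$ or $2$. By the d\'ecalage theorem of Bousfield and Quillen (see~\cite[Section~3.4]{BMT}), the homology of $\Sym^k(U[a])[-ak]$ is concentrated in degree zero, where it is naturally $\Lambda^kU$ or $\Gamma^kU$, respectively. The complex $E^k(U[a])[-ak]$ has the same $H_0$ and no homology in positive degrees. So the map between these complexes factors canonically through a natural endomorphism of $\Lambda^k$ or $\Gamma^k$. This endomorphism is a scalar, as the functors are rationally irreducible. The scalar is $\pm1$, as one sees on the multilinear summand for $U=\Z^k$, where $\Sigma_k$ acts freely. For general $U$, apply this in each simplicial degree and totalize.
\end{proof}

\noindent{\bf A simplicial model.} Choose an ordered triangulation of $\P^n$. Let $V(n)$ be the simplicial group of chains with coefficients in the orientation system. Each simplex gives a basis element $v$, defined up to sign. Put
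$$R(n)=\begin{cases}\Lambda V(n),&n\text{ odd};\\ \Sym V(n)/(v^2)=\Gamma V(n)/(\gamma_i(v):i\geq2),&n\text{ even},\end{cases}$$
where $v$ runs over the basis elements.

\begin{lemma}\label{model}
There are equivalences $C^*(B(\P^n,k))\simeq R^k(n)[-nk]$ under which $\odot$ is the product of $R(n)$. The map~\emph{(\ref{toE})}, followed by the restriction $E^k(C^*(\P^n))\to C^*(B(\P^n,k))$, is the identity of $\Lambda^kV(n)$ for odd $n$, and the projection $\Gamma^kV(n)\to R^k(n)$ for even $n$.
\end{lemma}

\begin{proof}
Write $V=V(n)$. Poincar\'e duality comes from the identification of the dualizing complex with the shifted orientation sheaf. It is thus equivariant, and compatible with products and with restriction to open subsets. It identifies $C^*((\P^n)^k)\to C^*(F(\P^n,k))$, shifted by $nk$, with
$$V^{\otimes k}\otimes\mathrm{sgn}^n\to(V^{\otimes k}/\Delta)\otimes\mathrm{sgn}^n.$$
Here $\Delta$, the chains of the fat diagonal, is spanned by the tensors of basis elements with a repeated factor. The target is a bounded complex of free $\Sigma_k$-modules. So its homotopy invariants are its invariants, and the norm identifies these with its coinvariants $R^k(n)$. The norm takes products of coinvariants to transfer products, and both assertions follow.
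\end{proof}

\noindent{\bf Comparison with $G_k$.} Fix a splitting $C^*(\P^\infty)\simeq\Z\oplus M_2\oplus M_4\oplus\cdots$, where $M_g\simeq\Z_2[-g]$ is the Moore complex of $z_1^{g-1}$. Put
$$\cE=\bigoplus_kE^k(C^*(\P^\infty))\simeq\bigoplus_kC^*(G_k).$$
For even $g\geq2$ let
$$U_g=(\Z\oplus M_2\oplus\dots\oplus M_{g-2})[g]\simeq\Z[g]\oplus\Z_2[g-2]\oplus\dots\oplus\Z_2[2].$$
Restriction from $\P^\infty$ and duality give
\begin{equation}\label{VU}
V(g-1)\simeq U_g[-1]\oplus\Z,\qquad V(g)\simeq U_g\oplus M_g[g]=U_{g+2}[-2],
\end{equation}
where the summand $\Z$ is the top cohomology class of $\P^{g-1}$. Thus~(\ref{toE}) maps $\Sym U_g$ and $\Gamma V(g)$ to $\cE$. Here and below we omit the shift in each weight that converts simplicial degree to cohomological degree. Lemma~\ref{decalage} gives
\begin{equation}\label{tower}
\Sym U_{g+2}\simeq\Gamma V(g),\quad\text{compatibly with the maps to }\cE .
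\end{equation}
Lemmas~\ref{decalage} and~\ref{model} show that $\Sym U_g\to\cE\to R(g-1)$ is the inclusion of the factor $\Lambda(U_g[-1])$. Denoting the top class of $\P^{g-1}$ by $e$, we obtain an equivalence
\begin{equation}\label{oddsplit}
\Lambda[e]\otimes\Sym U_g\xrightarrow{\ \simeq\ }R(g-1).
\end{equation}

\noindent{\bf Even dimensions.} Let $g$ be even and write $V=V(g)$ and $R=R(g)$. Let $W$ be the simplicial group of untwisted chains of $\P^g$, placed in weight $2$. A base vertex gives
$$W\simeq\Z\oplus W',\qquad W'=\Z_2[1]\oplus\Z_2[3]\oplus\dots\oplus\Z_2[g-1].$$
There are simplicial homomorphisms
$$\varphi\colon W\to\Sym^2V,\quad v\mapsto v^2,\qquad\qquad\psi\colon W\to\Gamma^2V,\quad v\mapsto\gamma_2(v).$$
The cokernel of $\varphi$ is $R^2$, so there is a connecting map $R^2\to W[1]$.

\begin{lemma}\label{lift}
There is a map $s\colon W'[1]\to\Gamma^2V$ whose composite with $\Gamma^2V\to R^2\to W[1]$ is the inclusion, and whose composite with $\Gamma^2V\to\cE\to R(g-1)$ is zero.
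\end{lemma}

\begin{proof}
Modulo $2$, $\varphi$ is the squaring map of a simplicial $\F_2$-vector space. This map is zero on homology in each degree $i>0$. Indeed, by naturality it suffices to consider the reduced chains of $S^i$, where it factors through the diagonal $S^i\to S^i\wedge S^i$. By~(\ref{moore}), $\varphi|_{W'}$ is then zero \emph{integrally}. So the inclusion $W'[1]\to W[1]$ lifts to $R^2$. Modulo $2$, the map $\Gamma^2V\to R^2$ has the section $vv'\mapsto v\otimes v'+v'\otimes v$. By~(\ref{moore}) again, there is a further lift $s$ to $\Gamma^2V$.

The first condition survives if we alter $s$ by a map factoring through $\Sym^2V$. Now $\Sym^2V\to R^2(g-1)$ is onto in mod~$2$ homology by~(\ref{oddsplit}), since $z_1^{g-1}$ restricts to the top class of $\P^{g-1}$. By~(\ref{moore}), such an alteration achieves the second condition.
\end{proof}

Let $x\in V$ be the basis element of the base vertex, and let $y\in V$ be a $1$-chain with $dy=2x$. By~(\ref{moore}), $x$ and $y$ span the summand $M_g[g]$ in~(\ref{VU}). The algebra
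$$T=\Z[x]/(x^2)\otimes\Lambda[y],\qquad dy=2x,$$
maps to $R$. It has basis $1,x,y,xy$, and its homology is $T_g$.

\begin{lemma}\label{evensplit}
Multiplication and the map $s$ give an equivalence
$$T\otimes\Sym U_g\otimes\Sym(W'[1])\xrightarrow{\ \simeq\ }R(g).$$
\end{lemma}

\begin{proof}
In each simplicial degree, $\Sym V$ is free over $\Sym W$ by way of $\varphi$. So $R=\Sym V\otimes_{\Sym W}\Z$ is a homotopy pushout of simplicial commutative rings. We form it in two steps.

The algebra $\Sym(M_g[g])$ is equivalent to the Koszul complex $\Z[x]\otimes\Lambda[y]$. Killing the summand $\Z$ of $W$, that is, killing $x^2$, therefore gives a ring $R_1\simeq T\otimes\Sym U_g$.

Next, $R$ is obtained from $R_1$ by freely adjoining a null-homotopy of $\varphi|_{W'}$. The first condition in Lemma~\ref{lift} says that $W'[1]\to R^2$ is the difference between this null-homotopy and one that already exists in $\Sym^2V$. Hence $R$ is the free $R_1$-algebra on the map $W'[1]\to R^2$.
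\end{proof}

\noindent{\bf Additive counting.} For a cyclic group $\pi$, the complex $\Sym(\pi[N])$ computes the homology of $K(\pi,N)$, the weight being the filtration by symmetric products~\cite{Dold}. We use Cartan's computation~\cite[Expos\'e~11, Th\'eor\`eme~1]{Cartan}, with the weights as in~\cite{Milgram}. For $\pi=\Z$ or $\Z_2$ and even $N\geq2$, it reads as follows.

Localized at $p$, $\Sym(\pi[N])$ is a tensor product of elementary complexes. If $\pi=\Z$, one factor is a divided power algebra on a cycle of degree $N$ and weight $1$. Every other factor has two generators $\alpha,\alpha'$ of equal weight, with $d\alpha'=p\alpha$. It is $\Gamma[\alpha]\otimes\Lambda[\alpha']$ if $\alpha$ has even degree, and $\Lambda[\alpha]\otimes\Gamma[\alpha']$ otherwise. The generators $\alpha$ correspond, with their degrees, to the following admissible Steenrod monomials on the fundamental class $\iota$, and have weight $p^l$.
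\begin{itemize}
\item For $p=2$: the monomials $\Sq^{a_1}\cdots\Sq^{a_l}\kappa$ with $l\geq1$ and $a_l\geq2$, where $a_1$ is even and less than the degree of the class on which $\Sq^{a_1}$ acts. Here $\kappa=\iota$, or also $\kappa=\Sq^1\iota$ if $\pi=\Z_2$. If $\pi=\Z_2$ there is in addition $\iota$ itself, with $l=0$.
\item For odd $p$ and $\pi=\Z$: the monomials $P^{a_1}\delta^{\eta_2}P^{a_2}\cdots\delta^{\eta_l}P^{a_l}\iota$ with $l\geq1$ and $a_l\geq1$, where $2a_1$ is less than the degree of the class on which $P^{a_1}$ acts. Here $\delta$ is the mod~$p$ Bockstein.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{groups}]
Take $g=h$ in~(\ref{oddsplit}) or in Lemma~\ref{evensplit}, according to the parity of $m$. The first factor has homology $T_m$. An element of weight $w$ and simplicial degree $N$ has cohomological degree $d=wh-N$. With this grading, the generators of the minimal complexes $U_h$ and, for even $m$, $W'[1]$ are the cells of Definition~\ref{sequences}.

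Apply Cartan's theorem to each cyclic summand. Let $N_b$ be the degree of the class on which the $b$-th operation acts. Put $i_b=N_b-a_b$ for $p=2$, and $i_b=N_b-2a_b$ for odd $p$. The inequality on $a_1$ becomes $i_1>0$, and the inequality on $a_l$ becomes the upper bound on $i_l$. For $p=2$, admissibility becomes $i_{b-1}\leq i_b$, and $a_1$ is even exactly when $i_1\equiv i_2$. For odd $p$, $i_l$ is even and $i_b-i_{b-1}\equiv\eta_b$ modulo $2$. Admissibility becomes $i_{b-1}\leq i_b-\eta_b$, which is therefore equivalent to $i_{b-1}\leq i_b$. The $b$-th operation changes the cohomological degree from $D$ to $2D+i_b$, or to $pD+(p-1)i_b-\eta_b$.

So the generators $\alpha$ are indexed by $\mathcal I_p$. The formulas $d(\gamma_{j-1}(\alpha)\alpha')=pj\,\gamma_j(\alpha)$ and $d\gamma_j(\alpha')=p\,\alpha\,\gamma_{j-1}(\alpha')$ show that the elementary complexes have homology $K(I)$. The remaining divided power algebra, on the generator of $\Z[h]$, has one $\Z$ of cohomological degree zero in every weight. It accounts for the sum over all weights at most $k$.
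\end{proof}

\section{The ring structure of $H^*(B(\P^m,k))$}\label{secring}

\noindent{\bf Products involving $e$.} We need a standard dimension bound (compare~\cite{Kallel}). For $G\subseteq\Sigma_n$ and any $G$-module $L$,
\begin{equation}\label{dim}
H^i(F(\P^m,n)/G;L)=0\quad\text{for }i>n(m-1)+1 .
\end{equation}
Indeed, $F(\P^m,n)$ is an iterated bundle over $\P^m$ whose fibers have the homotopy type of $(m-1)$-dimensional complexes, so its cohomology vanishes in this range. Its cochains are equivalent to a bounded complex of free $G$-modules, from which the acyclic top part splits off.

\begin{lemma}\label{multiplicative}
The map $\Theta$ is a ring homomorphism, and $e\odot e=0$.
\end{lemma}

\begin{proof}
As the top class of a closed connected manifold, $e$ is supported on a disc. Hence, for $c\in H^*(B(\P^m,\nu)\times BG_{k-\nu})$, we have $(e\times b)c=e\times(b\cdot c|_{BG_{k-\nu}})$. The projection formula now gives the first rule in~(\ref{products}).

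By the double coset formula, $(e\odot b)(e\odot b')$ is a sum of transfers of multiples of classes $e_Se_{S'}$. Here $S$ and $S'$ are sets of $\nu$ points of the configuration, and $e_S$, $e_{S'}$ are the corresponding pullbacks of $e$. The class $e_Se_{S'}$ comes from some $F(\P^m,n)/G$ with $n\leq2\nu$, and it has degree $2\nu(m-1)+2$. It vanishes by~(\ref{dim}), and so does $e\odot e$.
\end{proof}

\noindent{\bf The relations.} For even $m$ we fix the sign of $e$ by taking $e=xy\in R^2(m)$. This is a generator by Lemma~\ref{evensplit}.

\begin{lemma}\label{values}
If $r$ is null, then $\beta^*r=0$. If $r\in H^*(G_n;\Z_q)$ is exceptional, then $\beta^*r$ is the mod~$q$ reduction of $e\odot1_{n-\nu}$.
\end{lemma}

\begin{proof}
Cases (a) and (d) are clear. Case (b) is Handel's theorem~\cite[Theorem~3.7]{Handel}, restated in~\cite[Lemma~5.1]{DGL}: the kernel of $H^*(D_8;\F_2)\to H^*(B(\P^m,2);\F_2)$ is exactly $(\bar w_m,\bar w_{m+1})$. For (c), Theorem~\ref{groups} shows that $H^i(B(\P^m,p);\F_p)=0$ for $i>(p-1)(h-2)$, unless $i$ is the degree of $e$. That degree does not occur in (c).

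For (e), put $g=m$. In $\Gamma^2V$ we have $d(xy)=4\gamma_2(x)$. The image of $\gamma_2(x)=x\otimes x$ in $\cE$ is the external square of the Euler class of $m/2$ copies of the complex sign representation of $G_1$. This square is $c_2(\xi\otimes\C)^{m/2}$. Thus $xy$ is an exceptional mod~$4$ class, and it maps to $e$. Any other one differs from it by the reduction of an integral class of $D_8$. Such a class is torsion, and so dies in $H^{2m-1}(B(\P^m,2))=\Z$.

Now localize at $3$. Define simplicial homomorphisms on basis elements by
$$f\colon W\otimes V\to\Gamma^3V,\quad v\otimes v'\mapsto\gamma_2(v)v',\qquad\psi_3\colon V\to\Gamma^3V,\quad v\mapsto\gamma_3(v).$$
The composite of the diagonal $V\to W\otimes V$ with $f$ is $3\psi_3$. Let $\mu\in V$ be the fundamental cycle, which corresponds to $1_1$. Since now $W\simeq\Z$, the diagonal takes $\mu$ to $x\otimes\mu+dc$ for some chain $c$. Therefore
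$$3\psi_3(\mu)=\gamma_2(x)\mu+df(c)=d\big(\tfrac14xy\mu+f(c)\big).$$
So $\frac14xy\mu+f(c)$ defines a mod~$3$ class $r$ with $\partial_3r=\psi_3(\mu)$. The latter is the equivariant class dual to the small diagonal of $(\P^m)^3$. Restriction to a point of that diagonal is a $3$-local isomorphism onto $H^*(\Sigma_3)$. It takes this class to the Euler class of the normal representation $m\lambda$, which is $c_2(\lambda\otimes\C)^{m/2}$. Hence $r$ is the exceptional class. Since $f$ vanishes in $R^3$ and $4\equiv1\bmod3$, we get $\beta^*r=xy\mu=e\odot1_1$.
\end{proof}

Let $\cA=\Lambda[\varepsilon]\otimes\cE$, with $\varepsilon$ of weight $\nu$. Its cohomology in weight $k$ is $A_k$. The map $\Theta$ is induced by a map $\cA\to R(m)$, which preserves $\odot$ because $e\odot e=0$. The \emph{relation maps} are the following maps to $\cA$:
\begin{itemize}
\item the maps $E^j(M_r)\to\cE$ of Definition~\ref{norms} (with $l=0$), for $r$ and $j$ as in (R1);
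\item the maps $M_r\to\cA$ given by the mod~$q$ classes $r-\varepsilon1_{n-\nu}$, for $r$ exceptional.
\end{itemize}
Call a map to $\cA$ \emph{negligible} if it factors through the sum of the product maps $\mathcal N\otimes\cA\to\cA$, where $\mathcal N\to\cA$ runs over the relation maps. Negligible maps are closed under sums, under precomposition, and under $\odot$-products with arbitrary maps. Their images in cohomology generate the subgroup $J\subseteq\bigoplus_kA_k$ spanned by (R1)--(R3). The sign in (R3) arises because $\varepsilon$ has odd degree.

\begin{lemma}\label{hold}
$\Theta(J)=0$.
\end{lemma}

\begin{proof}
We show that each relation map becomes zero in $R(m)$. For the second kind this follows from Lemma~\ref{values} and~(\ref{moore}). By naturality of the transfer, a map of the first kind becomes the composite
$$E^j(M_r)\to E^j\big(C^*(B(\P^m,n))\big)\to C^*\big(F(\P^m,nj)/(\Sigma_n\wr\Sigma_j)\big)\to C^*(B(\P^m,nj)).$$
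If $r$ is null, the first arrow is zero.

If $r$ is exceptional of degree $d$, then $M_r\to C^*(B(\P^m,n))$ factors through $\Z[-d]$ by way of $e\odot1_{n-\nu}$. It suffices to show that the resulting $\Sigma_j$-equivariant map $\Z[-d]^{\otimes j}\to C^*(F(\P^m,nj)/\Sigma_n^j)$ is zero. This map is obtained by a pullback and a transfer from the corresponding map for $e$. The map for $e$ is an element of
$$H^{jd}\big(F(\P^m,\nu j)/(\Sigma_\nu\wr\Sigma_j);\mathrm{sgn}\big),$$
where $\mathrm{sgn}$ is the sign representation of $\Sigma_j$. As $jd=\nu j(m-1)+j$ and $j\geq2$, this group vanishes by~(\ref{dim}).
\end{proof}

\noindent{\bf Raising the dimension by two.} To see that there are no further relations, we approximate $\cE$ by the algebras $\Sym U_g$. In view of~(\ref{tower}), the next two lemmas describe what is added in passing from $g$ to $g+2$. We keep the notation of Lemma~\ref{evensplit}. Put $\widetilde T=\Gamma[x]\otimes\Lambda[y]$, with $dy=2x$, and put $t=\gamma_2(x)$.

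\begin{lemma}\label{steptwo}
The maps $s$ and $\psi$ induce a $2$-local equivalence
$$\widetilde T\otimes\Sym U_g\otimes\Sym(W'[1])\otimes\Gamma W'\to\Gamma V(g).$$
\end{lemma}

\begin{proof}
Localized at $2$, $\Gamma[v]$ is free over $\Gamma[\gamma_2(v)]$ with basis $1,v$. So $\Gamma V$ is free over $\Gamma W$ in each simplicial degree, and $\Gamma V\otimes_{\Gamma W}\Z=R$. Likewise $\widetilde T$ is a complex of free $\Gamma[t]$-modules, and $\widetilde T\otimes_{\Gamma[t]}\Z=T$.

The map in the lemma is a map of modules over $\Gamma[t]\otimes\Gamma W'\simeq\Gamma W$. Its derived base change to $\Z$ is the equivalence of Lemma~\ref{evensplit}. Hence its cone has zero base change. But $\Gamma W$ is $\Z$ in weight zero, so base change does not affect the lowest weight in which a module has nonzero homology. Thus the cone is zero.
\end{proof}

\begin{lemma}\label{stepodd}
Localize at an odd prime $p$, so that $V(g)\simeq U_g\simeq\Z[g]$. There are a Moore complex $K\simeq\Z_p[g]$ and a map $K\to\Gamma^pV(g)$ such that $\Sym U_g\otimes\Gamma K\to\Gamma V(g)$ has a right inverse.
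\end{lemma}

\begin{proof}
Replace $V$ by the reduced chains of a simplicial $g$-sphere, and let $X$ be a copy of $V$ in weight $p$. Define $\varphi_p\colon X\to\Sym^pV$ and $\psi_p\colon X\to\Gamma^pV$ on basis elements by $v\mapsto v^p$ and $v\mapsto\gamma_p(v)$. As $\Gamma[v]$ is free over $\Gamma[\gamma_p(v)]$ on $1,v,\dots,v^{p-1}$,
$$\Gamma V=\Sym V\otimes_{\Sym X}\Gamma X,$$
where $X$ maps to $\Sym V$ by $\varphi_p$ and to $\Gamma X$ by multiplication by $p!$.

The map $\varphi_p$ factors through the diagonal $S^g\to(S^g)^{\wedge p}$, so it extends over a cone $\bar X\supset X$. Put $Q=\Sym\bar X\otimes_{\Sym X}\Gamma X$. Then $\Gamma V=\Sym V\otimes_{\Sym\bar X}Q$. Both $\Sym V$ and $\Sym\bar X$ are free over $\Sym X$ in each simplicial degree, so all three tensor products agree with the derived ones. Since $\Sym\bar X\simeq\Z$, the map $\Sym V\otimes Q\to\Gamma V$ is an equivalence.

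Let $K$ be the pushout of $\bar X\leftarrow X\xrightarrow{p!}X$. Then $K\simeq\Z_p[g]$. The map $\psi_p$ and the extension of $\varphi_p$ define a map $K\to\Gamma^pV$, and $Q\to\Gamma V$ factors through $\Gamma K$.
\end{proof}

\noindent{\bf Completeness of the relations.} Consider the complex
$$S=\begin{cases}(\Z\oplus\Z\varepsilon)\otimes\Sym U_h,&m\text{ odd};\\(\Z\oplus M_m\oplus\Z\varepsilon)\otimes\Sym U_h\otimes\Sym(W'[1]),&m\text{ even},\end{cases}$$
where $W'$ and $s$ are taken for $g=m$. Let $\sigma\colon S\to\cA$ be the product map. By~(\ref{oddsplit}) and Lemma~\ref{evensplit}, $\Theta\sigma$ is an equivalence.

\begin{proof}[Proof of Theorem~\ref{ring}]
By Lemmas~\ref{multiplicative} and~\ref{hold}, it remains to prove that
\begin{equation}\label{goal}
H^*(\cA)=J+\sigma H^*(S).
\end{equation}
We may localize at a prime $p$. Call a map to $\cA$ \emph{reducible} if it is the sum of a negligible map and a map that factors through $\sigma$. The factorization~(\ref{divided}) has two consequences for a map $K\to\Gamma^nV(g)\to\cE$.
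\begin{itemize}
\item[(i)] Suppose $K$ is a sum of Moore complexes and the map is given by null classes. Then $\Gamma^jK\to\cA$ and $\Sym^jK\to\cA$ are negligible for $j\geq1$.
\item[(ii)] Suppose $K$ is a Moore complex and the map is given, up to sign, by an exceptional class. Then $\Gamma^jK\to\cA$ is negligible for $j\geq2$. Up to a negligible map, $K\to\cA$ factors through the cycle $\varepsilon1_{n-\nu}$.
\end{itemize}

We claim that $\Sym U_g\to\cA$ is reducible for every even $g\geq h$. This is clear for $g=h$. Assume it for $g$. By~(\ref{tower}), we must show that $\Gamma V(g)\to\cA$ is reducible.

\smallskip\noindent\emph{Case $p$ odd.} By Lemma~\ref{stepodd} it suffices to treat the summands $\Sym U_g\otimes\Gamma^jK$ with $j\geq1$. The class of $K$ lies in $H^{(p-1)g-1}(G_p;\F_p)$. It is null unless $p=3$ and $g=m$, in which case it is zero or, up to sign, exceptional. By (i) and (ii), all these summands are negligible, except possibly the one with $p=3$, $g=m$ and $j=1$. Up to a negligible map, that one factors through $\varepsilon1_1\odot\Sym U_h$. Since $1_1$ comes from $U_h$, it is reducible.

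\smallskip
For $p=2$ we use Lemma~\ref{steptwo}. The map $\psi$ vanishes on $B(\P^g,2)$, and hence on $B(\P^m,2)$. By Handel's theorem, $W'\to\cE$ is given by null classes. So all summands involving $\Gamma^jW'$ with $j\geq1$ are negligible. If $g>m$, the same holds for $\Sym^j(W'[1])$, by the second condition in Lemma~\ref{lift}. It remains to consider $\widetilde T$, whose map to $\cE$ factors through $\Gamma(M_g[g])$.

\smallskip\noindent\emph{Case $p=2$, $g>m+1$.} The class $z_1^{g-1}$ of $M_g$ is null. So $\widetilde T^j$ is negligible for $j\geq1$, and only $\Sym U_g$ is left.

\smallskip\noindent\emph{Case $p=2$, $g=m+1$.} The class of $M_g$ is exceptional. By (ii), we are left with maps that factor through $(\Z\oplus\Z\varepsilon)\otimes\Sym U_h=S$.

\smallskip\noindent\emph{Case $p=2$, $g=m$.} Here $\widetilde T^0=\Z$ and $\widetilde T^1=M_m$ occur in $S$. The complex $K=\widetilde T^2$, spanned by $xy$ and $t$, is the Moore complex of an exceptional mod~$4$ class. By (ii), it factors through $\Z\varepsilon$ up to a negligible map. For $j\geq2$, $\widetilde T^{2j}$ has basis $xy\,\gamma_{j-1}(t)$, $\gamma_j(t)$. It therefore factors through $\Gamma^jK$ and is negligible. The cycle $\gamma_j(t)$ is negligible for all $j\geq1$; for $j=1$ it is the lower generator of the relation map given by $xy-\varepsilon$. Hence $\widetilde T^{2j+1}=\gamma_j(t)\,\widetilde T^1$ is negligible for $j\geq1$. This proves the claim.

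\smallskip
The map $B(\P^{g-1},k)\to BG_k$ is a cohomology isomorphism in a range of degrees that tends to infinity with $g$. By~(\ref{oddsplit}), the same is true of $\Sym^kU_g\to C^*(G_k)$. The claim thus gives $H^*(\cE)\subseteq J+\sigma H^*(S)$.

Since $\varepsilon J\subseteq J$, equation~(\ref{goal}) will follow once $\varepsilon\odot\sigma$ is shown to be reducible. For odd $m$ this is clear, because $\varepsilon\odot\varepsilon=0$. For even $m$ we also need $\varepsilon\odot M_m$ to be negligible. This map is given by the mod~$2$ class $\varepsilon\odot y$. As $y^2=0$ in $\widetilde T$, that class equals $(xy-\varepsilon)\odot y$ modulo $2$. So it is the image of a mod~$2$ class of $\widetilde T^2\otimes\cA$ under the product with a relation map. By~(\ref{moore}), the map $\varepsilon\odot M_m$ is negligible.
\end{proof}

\end{document}
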